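# A short proof of log-log blow-up for the damped mass-critical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Darwich's theorem on global existence and log-log blow-up for the linearly damped $L^2$-critical nonlinear Schrödinger equation in dimensions $1\le d\le4$. One explicit weighted virial identity replaces the outgoing radiation, the radiative virial estimate and the mass flux estimate of the Merle–Raphaël method. No result on blow-up dynamics is quoted.

## 1. Introduction

Let $1\le d\le4$, $p=1+4/d$ and $f(u)=|u|^{p-1}u$. Consider

$$iu_t+\Delta u+f(u)+iau=0,\qquad u(0)=u_0\in H^1(\mathbb R^d).\tag{1}$$

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$, and write $\|\cdot\|$ for the $L^2$ norm.

**Theorem.**

1. *If $a>0$ and $\|u_0\|\le\|Q\|$, the solution of (1) is global in $H^1$.*
2. *There is $\delta_0>0$ with the following property. For every $a\ge0$ and $\delta\in(0,\delta_0)$, there is $u_0\in H^1$ with $\|u_0\|=\|Q\|+\delta$ whose solution blows up at a finite time $T$, and*

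$$C^{-1}\sqrt{\frac{\log|\log(T-t)|}{T-t}}\le\|\nabla u(t)\|\le C\sqrt{\frac{\log|\log(T-t)|}{T-t}}\tag{2}$$

*for $t$ near $T$, where $C=C(d)$. The same blow-up law holds for all data in an $H^1$ neighbourhood of $u_0$.*

### Previous work

For $a>0$ this is the main theorem of Darwich [4], who proves the log-log law in the form (2). For $a=0$, log-log blow-up is due to Perelman [15] when $d=1$ and to Merle and Raphaël [11–14]. The latter also found the sharp constant, which is not obtained in [4] or here.

Dinh [5] later gave blow-up criteria for (1), without the rate. For $a=0$ and $d\ge2$, Kwak and Kwon [8] proved a one-sided, time-averaged log-log bound for all radial blow-up solutions, with Carleman inequalities among their tools.

To my knowledge, the only existing route to (2) for $a>0$ is the Merle–Raphaël method in the bootstrap form of Planchon–Raphaël [16] and Colliander–Raphaël [2]. Recent work on the log-log regime, such as [3, 10], still follows it. That route needs:

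- self-similar profiles constructed almost up to their turning point;
- a local virial inequality;
- an outgoing radiation $\zeta_b$, with two-sided asymptotics for its flux $\Gamma_b$;
- a second virial inequality, corrected by the radiation;
- a mass flux estimate at an exponentially large radius;
- a Lyapunov functional combining the last two.

In addition, [4] controls the energy by Strichartz estimates on doubling intervals, and proves part 1 by concentration compactness.

### What is new

The proof below removes the last four items of this list. They are replaced by one explicit quadratic functional $J$, whose decrease follows by completing a square (Lemma 3). This functional both controls the remainder and forces the blow-up parameter $b$ to decrease.

No exponential constants have to be matched, so a crude profile given by the implicit function theorem is enough. The damping is handled by a one-line differential inequality, and part 1 by Gronwall's lemma.

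Several ideas are borrowed. The decomposition, the local virial inequality (proved in Lemma 2), and its use at times when $b_s\le0$ come from Merle and Raphaël. That only the rescaled energy and momentum matter was observed in [16]. Conjugation by an exponential weight is in the spirit of Froese and Herbst [7].

## 2. Quoted facts and the proof of part 1

Write $(g,h)=\operatorname{Re}\int g\bar h$, $r=|y|$, $\langle y\rangle=(1+r^2)^{1/2}$, $B_R=\{r\le R\}$ and $\Lambda=\frac d2+y\cdot\nabla$. For $d=1$, radial means even. Set

$$j(u)=\operatorname{Im}(\bar u\nabla u),\qquad \Pi(u)=\int j(u),\qquad E(u)=\tfrac12\|\nabla u\|^2-\tfrac1{p+1}\int|u|^{p+1}.$$

We quote three groups of facts.

**(F1) Local theory** [1]. There is a unique maximal solution $u\in C([0,T);H^1)\cap C^1([0,T);H^{-1})$, and $\|\nabla u(t)\|\to\infty$ as $t\to T$ if $T<\infty$. It satisfies

$$\|u\|=e^{-at}\|u_0\|,\qquad \Pi(u)=e^{-2at}\Pi(u_0),\qquad \frac{dE(u)}{dt}=-a\Big(\|\nabla u\|^2-\int|u|^{p+1}\Big).$$

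It also satisfies the usual local mass and momentum identities, written out in the proof of Lemma 3.

**(F2) The ground state** [9, 17, 18]. $Q$ is smooth, and it and its derivatives are $O(e^{-r})$. The sharp Gagliardo–Nirenberg inequality is

$$\int|g|^{p+1}\le\tfrac{p+1}2\big(\|g\|/\|Q\|\big)^{p-1}\|\nabla g\|^2.\tag{3}$$

Let $L_+=1-\Delta-pQ^{p-1}$ and $L_-=1-\Delta-Q^{p-1}$. Then $L_+\ge0$ on $Q^\perp$, $\ker L_+=\operatorname{span}\{\partial_lQ\}$, $L_-\ge0$ and $\ker L_-=\mathbb RQ$. Also $L_+\Lambda Q=-2Q$ and $L_-(yQ)=-2\nabla Q$.

**(F3) The spectral property** ([11] for $d=1$; [6], numerically assisted, for $d=2,3,4$). If $\varepsilon=\varepsilon_1+i\varepsilon_2\in H^1$ is orthogonal to

$$\mathcal Z=\{Q,\ \Lambda Q,\ y_lQ,\ i\Lambda Q,\ i\Lambda^2Q,\ i\partial_lQ:\ 1\le l\le d\},$$

then

$$H(\varepsilon):=\|\nabla\varepsilon\|^2+\frac2d\int Q^{p-2}(y\cdot\nabla Q)(p\varepsilon_1^2+\varepsilon_2^2)\ge c\int\big(|\nabla\varepsilon|^2+e^{-r}|\varepsilon|^2\big).$$

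This is a statement about one fixed quadratic form. The proof in [4] also rests on it, through [12].

**Proof of part 1.** Fix $t_0\in(0,T)$. For $t\ge t_0$ we have $\|u(t)\|\le e^{-at_0}\|Q\|$, so (3) gives

$$E(u)\ge\tfrac12\big(1-e^{-4at_0/d}\big)\|\nabla u\|^2.$$

By (F1) and (3), $dE/dt\le Ca\|\nabla u\|^2\le C(a,t_0)E$. Gronwall's lemma bounds $E$, and hence $\|\nabla u\|$, on bounded intervals. Thus $T=\infty$. ∎

### Two coercivity estimates

Put

$$N(\varepsilon)=\|\nabla\varepsilon\|^2+\int_{B_3}|\varepsilon|^2,\qquad G(\varepsilon)=\int Q^{p-1}(p\varepsilon_1^2+\varepsilon_2^2),\qquad Z(\varepsilon)=\sum_{g\in\mathcal Z}(\varepsilon,g)^2.$$

For $r\ge3$ we have $-\operatorname{div}(y\langle y\rangle^{-6})\ge\langle y\rangle^{-6}$. Integrating against $|\varepsilon|^2$ gives the Hardy inequality

$$\|\langle y\rangle^{-3}\varepsilon\|_{H^1}^2\lesssim N(\varepsilon).\tag{4}$$

We use (4) and Sobolev embedding whenever $\varepsilon$ is integrated against an exponentially decaying function.

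For some $c_0>0$ and all $\varepsilon\in H^1$,

$$H(\varepsilon)\ge c_0N(\varepsilon)-CZ(\varepsilon),\qquad G(\varepsilon)\le(1-c_0)\|\varepsilon\|_{H^1}^2+CZ(\varepsilon).\tag{5}$$

By subtracting the projection on $\operatorname{span}\mathcal Z$, it suffices to check this for $\varepsilon\perp\mathcal Z$. The first bound is then (F3). For the second,

$$\|\varepsilon\|_{H^1}^2-G(\varepsilon)=(L_+\varepsilon_1,\varepsilon_1)+(L_-\varepsilon_2,\varepsilon_2)\ge0.$$

Equality forces $\varepsilon_2\in\mathbb RQ$ and $L_+\varepsilon_1\in\mathbb RQ$, so that $\varepsilon_1\in\operatorname{span}\{\Lambda Q,\partial_lQ\}$. Orthogonality then gives $\varepsilon=0$. Since $G$ is weakly continuous on $H^1$, the strict inequality is uniform.

## 3. The profile

Let $S_b(v)=\Delta v-v+f(v)+ib\Lambda v$. Let $X^k_\alpha$ be the Banach space of real radial $C^k$ functions whose derivatives of order at most $k$ are $O(e^{-\alpha r})$.

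**Lemma 1.** *For small $|b|$ there is a $C^1$ curve $b\mapsto P_b\in X^2_{1/2}$ with $P_0=Q$ and $\partial_bP_b=O(|b|)$, such that $Q_b=P_be^{-ibr^2/4}$ and $\Psi_b=S_b(Q_b)$ satisfy, for $b>0$,*

$$|\Psi_b|+|\nabla\Psi_b|\lesssim e^{-c/b}e^{-r/4},\qquad |E(Q_b)|\lesssim e^{-c/b},\qquad \partial_b\|Q_b\|^2=\tfrac b2\|yQ\|^2+O(b^3).$$

*Proof.* For $0<\alpha<1$, the map $1-\Delta:X^2_\alpha\to X^0_\alpha$ is an isomorphism. Indeed, its Green function and the gradient of that function are integrable against $e^{\alpha r}$. For radial $g$, the second derivatives are controlled by $\Delta g$ and $\nabla g$. The operator $L_+$ is a compact perturbation of $1-\Delta$ and is injective on radial functions, so it is an isomorphism too.

By the implicit function theorem, for every continuous real radial $U$ with small supremum norm, the equation

$$\Delta P-P+UP+f(P)=0$$

has a unique solution $P[U]$ near $Q$ in $X^2_{3/4}$. This solution is $C^1$ in $U$. Fix a radial $U_*\in C_c^\infty$ with small supremum norm that equals $r^2/4$ near $0$. Put $U_b(y)=U_*(by)$ and $P_b=P[U_b]$.

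For $b\ne0$,

$$L_b\,\partial_bP_b=(\partial_bU_b)P_b,\qquad L_b=1-\Delta-U_b-p|P_b|^{p-1}.$$

The operator $L_b:X^2_{1/2}\to X^0_{1/2}$ is a small perturbation of $L_+$, and $|\partial_bU_b|\lesssim|b|r^2$. Hence $\partial_bP_b=O(|b|)$ in $X^2_{1/2}$. So $P_b$ has a limit as $b\to0$, and local uniqueness identifies this limit as $Q$.

Thus $P_b=Q+O(b^2)$ and $L_b\Lambda Q=-2Q+O(b^2)$ in $L^2$. It follows that

$$2(P_b,\partial_bP_b)=-(\Lambda Q,(\partial_bU_b)P_b)+O(b^3)=-\tfrac b2(\Lambda Q,r^2Q)+O(b^3).$$

Since $(\Lambda Q,r^2Q)=-\|yQ\|^2$, this is the mass formula.

Direct calculation gives $\Psi_b=(b^2r^2/4-U_b)Q_b$, which vanishes for $r\le c/b$. This proves the bound on $\Psi_b$. Pairing $S_b(Q_b)=\Psi_b$ with $\Lambda Q_b$ gives $2E(Q_b)=-(\Psi_b,\Lambda Q_b)$, which proves the energy bound. ∎

## 4. Modulation and the local virial inequality

We decompose

$$u(t,x)=\frac{e^{i\gamma}}{\lambda^{d/2}}\,v\Big(\frac{x-z}\lambda\Big),\qquad v=Q_b+\varepsilon,\qquad \frac{ds}{dt}=\frac1{\lambda^2},\tag{6}$$

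subject to

$$(\varepsilon,\Lambda Q)=(\varepsilon,y_lQ)=(\varepsilon,i\Lambda^2Q)=(\varepsilon,i\Lambda Q_b)=0,\qquad |b|+\|\varepsilon\|_{H^1}<\eta.\tag{7}$$

Here $\eta$ is a small constant.

At $u=Q$, the Jacobian of the orthogonality conditions in $(\lambda,z,\gamma,b)$ pairs, up to nonzero factors,

$$\Lambda Q,\ \partial_lQ,\ iQ,\ ir^2Q\qquad\text{with}\qquad\Lambda Q,\ y_lQ,\ i\Lambda^2Q,\ i\Lambda Q.$$

This matrix is triangular, with diagonal entries $\|\Lambda Q\|^2$, $-\frac12\|Q\|^2$, $-\|\Lambda Q\|^2$ and $-\|yQ\|^2$. So every $u$ near $Q$ has a locally unique decomposition, whose parameters are Lipschitz in $u$. By symmetry, any decomposition (6)–(7) persists under small $H^1$ perturbations. It also persists locally along the flow, with $C^1$ parameters.

Write $N=N(\varepsilon)$, and let $o(1)$ denote quantities tending to zero uniformly as $\eta\to0$. The damping, the energy and the momentum enter only through

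$$\nu=\sqrt a\,\lambda+|E(v)|+|\Pi(v)|.$$

**Lemma 2.** *Assume (6)–(7), $b>0$ and $\nu\le1$. Put $\rho=e^{-c/b}+\nu$. Then*

$$2(Q_b,\varepsilon)=\|\nabla\varepsilon\|^2-G(\varepsilon)+o(N)+O(\rho),\qquad Z(\varepsilon)=o(N)+O(\rho),\tag{8}$$

$$|\lambda_s/\lambda+b|+|z_s/\lambda|+|\gamma_s-1|+|b_s|\lesssim N^{1/2}+\rho,\tag{9}$$

$$b_s\ge cN-C\rho.\tag{10}$$

*Proof.* Write $q=Q_b$.

*Proof of (8).* Taylor expansion gives

$$2E(v)=2E(q)-2(\Delta q+f(q),\varepsilon)+\|\nabla\varepsilon\|^2-G(\varepsilon)+o(N).$$

Indeed, replacing $q$ by $Q$ in the quadratic term costs $o(N)$. The higher-order terms are at most $C\int(\langle y\rangle^{-9}|\varepsilon|^3+|\varepsilon|^{p+1})$, which is $o(N)$ by (3) and (4). Since $\Delta q+f(q)=q-ib\Lambda q+\Psi_b$, the first part of (8) follows from (7) and Lemma 1.

Next, $\Pi(v)=-2(\varepsilon,i\nabla q)+\Pi(\varepsilon)$ and $|\Pi(\varepsilon)|\le\eta N^{1/2}$. Therefore both $(\varepsilon,Q)$ and $(\varepsilon,i\nabla Q)$ are $o(N^{1/2})+O(\rho)$. Together with (7), this bounds $Z(\varepsilon)$.

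*Proof of (9).* Put $\theta_1=\lambda_s/\lambda+b$, $\theta_2=z_s/\lambda$ and $\theta_3=\gamma_s-1$. Equation (1) becomes

$$\varepsilon_s+b_s\partial_bq=iS_b(v)+\theta_1\Lambda v+\theta_2\cdot\nabla v-i\theta_3v-a\lambda^2v.$$

Differentiating the orthogonality conditions gives a linear system for $(\theta_1,\theta_2,\theta_3,b_s)$. Its matrix is $o(1)$-close to the invertible Jacobian above, and its right side is $O(N^{1/2}+\rho)$. This proves (9).

Since $q$ is radial, the row corresponding to $y_lQ$ reads

$$\tfrac12\|Q\|^2\theta_{2,l}=(\varepsilon_2,L_-(y_lQ))+o(N^{1/2})+O(\rho).$$

As $L_-(y_lQ)=-2\partial_lQ$, the momentum estimate gives the better bound

$$\theta_2=o(N^{1/2})+O(\rho).\tag{11}$$

*Proof of (10).* The row corresponding to $i\Lambda q$ reads

$$\big(\tfrac14\|yQ\|^2+o(1)\big)b_s=(S_b(v),\Lambda q)-\theta_1(\varepsilon,i\Lambda^2q)+\theta_2\cdot(\nabla\varepsilon,i\Lambda q)-\theta_3(\varepsilon,\Lambda q)+O(\rho).$$

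The three $\theta$ terms are $o(N)+O(\rho)$, by (7), (9) and (11).

Expand $S_b(v)=\Psi_b+S_b'(q)\varepsilon+\mathcal R$. The operator $S_b'(q)$ is symmetric. Applying $\Lambda+2$ to $S_b(q)=\Psi_b$ gives

$$S_b'(q)\Lambda q=2q-2ib\Lambda q+(\Lambda+2)\Psi_b.$$

Hence $(S_b'(q)\varepsilon,\Lambda q)=2(q,\varepsilon)+O(\rho)$.

Regarding $f$ as a map of $\mathbb R^2$, we have $\mathcal R=\int_0^1(1-\tau)f''(q+\tau\varepsilon)[\varepsilon,\varepsilon]\,d\tau$. Replacing $q+\tau\varepsilon$ by $Q$ and $\Lambda q$ by $\Lambda Q$ gives

$$(\mathcal R,\Lambda q)=\frac2d\int Q^{p-2}\Lambda Q\,(p\varepsilon_1^2+\varepsilon_2^2)+o(N).$$

To justify the error term, bound it by

$$\sup_{0\le\tau\le1}\big\|\langle y\rangle^6\big(\Lambda q\cdot f''(q+\tau\varepsilon)-\Lambda Q\cdot f''(Q)\big)\big\|\;\|\langle y\rangle^{-3}\varepsilon\|_{L^4}^2.$$

The second factor is $O(N)$ because $d\le4$. The first is $o(1)$ by dominated convergence, since $Q>0$, $f''$ is continuous away from $0$, and $|f''(\xi)|\lesssim|\xi|^{p-2}$.

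Adding these contributions and using (8), we get

$$(S_b(v),\Lambda q)=H(\varepsilon)+o(N)+O(\rho).$$

Now (5) and (8) give (10). ∎

## 5. The monotone functional

Fix a small $\beta>0$, to be thought of as a frozen value of $b$. The functional involves two constants $\mu,A\ge1$ depending only on $d$. We choose first $\mu$, then $A$, then $\eta$, and finally take $\beta$ small. Put $R=A/\beta$.

### The weights

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $0\le\chi_1\in C_c^\infty(2,3)$ have integral $1$. Define $F$, $\psi>0$ and $w$ by

$$F(r)=-\mu\int_r^\infty\chi(t/R)\arctan t\,dt,\qquad \psi^2=e^{2F}+c_R\,\chi_1(r/R),\qquad w(r)=\int_0^r\psi^2,$$

where $c_R=R^{-1}\int_0^{2R}(1-e^{2F})\in[0,2]$. This choice of $c_R$ makes $w\le r$ everywhere, and $w=r$, $\psi=1$ for $r\ge3R$.

From the definition,

$$\psi\ge e^{-4\mu R}\ \text{ everywhere},\qquad \psi\le e^{-R/4}\ \text{ on }[0,R/2].\tag{12}$$

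Also, with an absolute constant $C_1$,

$$(\log\psi)''=\frac\mu{1+r^2}\ \text{ on }[0,R],\qquad (\log\psi)''\ge-\frac{C_1\mu}R\ \text{ on }[R,\infty).\tag{13}$$

The ratio $\sigma=w/(r\psi^2)$ satisfies

$$\frac1{1+4\mu r}\le\sigma\le1.\tag{14}$$

For the lower bound, $(\log\psi)'\le2\mu$ gives $w\ge\psi^2\int_0^re^{-4\mu t}dt$. For the upper bound, $\psi$ is nondecreasing on $[0,2R]$, and beyond $2R$ we have $\psi\ge1$ and $w\le r$.

Finally, put

$$W=w\,\frac yr,\qquad \zeta(r)=\chi\Big(\frac r{4R}\Big),\qquad m(r)=\frac\beta2\int_0^r\zeta(t)\,(tw(t))'\,dt,\qquad K=m(\infty),$$

and define

$$\boxed{\,J(v)=\int\Big(1-\frac mK\Big)|v|^2+\frac1K\int(y-W)\cdot j(v).\,}$$

Both weights in $J$ are smooth on $\mathbb R^d$ and supported in $B_{8R}$. Since $m=\beta rw/2$ on $[0,4R]$,

$$8\beta R^2\le K\le32\beta R^2,\qquad 1-\frac mK\ge\frac7{16}\mathbf 1_{B_{3R}},\qquad \frac{|y-W|}K\le\frac3{8A}\mathbf 1_{B_{3R}}.\tag{15}$$

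Below, $\mathcal T$ denotes any map of the form

$$\mathcal Tg(y)=e^{i\gamma}\kappa^{d/2}g(\kappa y+\xi),\qquad \tfrac12\le\kappa\le2,\quad|\xi|\le1.$$

### The functional decreases

**Lemma 3.** *Let $V$ be an $H^1$ solution of*

$$V_\tau=i(\Delta V+f(V))-\beta\Lambda V-\alpha(\tau)V,\qquad\alpha\ge0.\tag{16}$$

*Suppose that at some time $V=\mathcal T(Q_b+\varepsilon)$, with $|b|+\|\varepsilon\|_{H^1}<\eta$ and $N(\varepsilon)\le\beta^7$. Then, at that time,*

$$\frac d{d\tau}J(V)\le-e^{-C/\beta}+C\big(\alpha+|E(V)|\big).$$

*Proof.* The damping contributes $-2\alpha J(V)=O(\alpha)$, and we omit it from the calculation.

*Step 1: differentiation.* For a function $h$ and a vector field $g$ in $C_c^\infty$, the local mass and momentum identities are

$$\frac d{d\tau}\int h|V|^2=\int 2\nabla h\cdot j+\beta(y\cdot\nabla h)|V|^2,$$

$$\begin{aligned}\frac d{d\tau}\int g\cdot j=\int\ &2\sum_{k,l}\partial_kg_l\operatorname{Re}(\partial_k\bar V\partial_lV)-\tfrac12(\Delta\operatorname{div}g)|V|^2\\&-\tfrac2{d+2}(\operatorname{div}g)|V|^{p+1}+\beta(y\cdot\nabla g-g)\cdot j.\end{aligned}$$

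Take $h=K-m$ and $g=y-W$. Write $j_r=\operatorname{Im}(\bar VV_r)$, and let $\nabla'$ be the angular part of the gradient. Then

$$K\frac{dJ}{d\tau}=4E(V)-\mathcal Q+\frac2{d+2}\int(\operatorname{div}W)|V|^{p+1},\tag{17}$$

where

$$\mathcal Q=\int2w'|V_r|^2+\frac{2w}r|\nabla'V|^2+\big(2m'+\beta(rw'-w)\big)j_r+\big(\beta rm'-\tfrac12\Delta\operatorname{div}W\big)|V|^2.$$

*Step 2: completing the square.* Since $w=r$ wherever $\zeta\ne1$, the coefficient of $j_r$ equals $2\beta r\zeta w'$. Put

$$\Theta'(r)=\tfrac12\beta r\zeta,\qquad Y=e^{i\Theta}V,\qquad\phi=\psi Y.$$

Then

$$2w'|V_r|^2+2\beta r\zeta w'j_r+\beta rm'|V|^2=2\psi^2|Y_r|^2+\tfrac12\beta^2r^2\zeta(\sigma+1-\zeta)|\phi|^2.$$

Integration by parts gives $\int\psi^2|Y_r|^2=\int|\phi_r|^2+\int\psi\Delta\psi\,|Y|^2$. Moreover,

$$\operatorname{div}W=\psi^2+(d-1)\frac wr,\qquad\Delta\frac wr=\frac{2\psi\psi'}r+\frac{d-3}{r^2}\psi^2(1-\sigma).$$

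The terms in $\psi\psi'/r$ therefore cancel in the combination

$$2\psi\Delta\psi-\tfrac12\Delta\operatorname{div}W=\psi^2\Big[(\log\psi)''-\frac{(d-1)(d-3)}{2r^2}(1-\sigma)\Big].$$

We obtain the exact identity

$$\begin{aligned}\mathcal Q=\int\ &2|\phi_r|^2+2\sigma|\nabla'\phi|^2-\frac{(d-1)(d-3)}{2r^2}(1-\sigma)|\phi|^2\\&+\Big[(\log\psi)''+\tfrac12\beta^2r^2\zeta(\sigma+1-\zeta)\Big]|\phi|^2.\end{aligned}\tag{18}$$

*Step 3: positivity.* The third term of (18) is nonnegative for $d\le3$. For $d=4$ its integral is at least $-\frac32\int|\phi_r|^2$, by Hardy's inequality $\int|\phi|^2/r^2\le\int|\phi_r|^2$.

The bracket in (18) is at least $\mu\langle y\rangle^{-2}$ for $r\le R$, and it is nonnegative for $r\ge4R$. For $R\le r\le4R$, (13) and (14) bound it below by

$$\frac1R\Big(\frac{A^2}{10\mu}-C_1\mu\Big)\ge\frac\mu R\ge\mu\langle y\rangle^{-2},$$

provided $A$ is large in terms of $\mu$. We also require $A\ge4/c_0$. Thus

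$$\mathcal Q\ge D:=\frac12\int\sigma|\nabla\phi|^2+\mu\int_{B_{4R}}\langle y\rangle^{-2}|\phi|^2.$$

*Step 4: the nonlinear term.* By (14), $\operatorname{div}W\le d\psi^2$. So the last term of (17) is at most $2\int|V|^{p-1}|\phi|^2$.

On $B_{4R}$ we use

$$2|V|^{p-1}\le C_2\langle y\rangle^{-2}+C|\mathcal T\varepsilon|^{p-1},$$

where $C_2\ge1$ depends only on the decay of $Q_b$. Fix $\mu=4C_2$. The first summand then contributes at most $D/4$.

For the second summand, (3) gives $\int|\mathcal T\varepsilon|^{p+1}\lesssim\beta^7$, and (14) gives $\|\phi\|_{H^1(B_{4R})}^2\lesssim\beta^{-2}D$. Since $\frac{p-1}{p+1}\ge\frac13$, the Hölder and Sobolev inequalities give

$$\int_{B_{4R}}|\mathcal T\varepsilon|^{p-1}|\phi|^2\lesssim\beta^{7/3}\|\phi\|_{H^1(B_{4R})}^2\lesssim\beta^{1/3}D.$$

For $r\ge3R$ we have $|\phi|=|V|$ and $\sigma=1$. Take a cutoff $\tilde\chi$ that vanishes on $B_{3R}$, equals $1$ outside $B_{4R}$, and has gradient $O(1/R)$. Then $\|\nabla(\tilde\chi\phi)\|^2\lesssim D$, and $\|\tilde\chi\phi\|\le2\eta$ for small $\beta$. By (3),

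$$\int_{r\ge4R}|V|^{p-1}|\phi|^2\lesssim\eta^{p-1}D.$$

For small $\eta$ and $\beta$, the whole nonlinear term is therefore at most $D/2$. Hence $K\,dJ/d\tau\le4E(V)-D/2$. Finally $\int_{B_4}|V|^2\gtrsim1$, so (12) gives $D\gtrsim e^{-8\mu R}$. Since $R=A/\beta$ and $K\asymp1/\beta$, the lemma follows. ∎

### The functional controls $b$ and $\varepsilon$

Put $\Phi(b)=\|P_b\|^2-\frac b{2K}\|yP_b\|^2$. By Lemma 1 and the bound $1/K\le\beta/8$,

$$\Phi'(b)=\tfrac12\|yQ\|^2(b-1/K)+O(\beta^3)\asymp\beta\qquad\text{for }\beta/2\le b\le2\beta.\tag{19}$$

**Lemma 4.** *Assume (6)–(7), $\beta/2\le b\le2\beta$ and $\nu\le e^{-1/\beta^2}$. Then*

$$J(\mathcal Tv)\le\Phi(b)+C\beta^{-3}N^{1/2}+Ce^{-c/\beta},\qquad J(v)\ge\Phi(b)+cN-Ce^{-c/\beta}.$$

*Proof.* Let $q=Q_b$, and let $J_0$ be the quadratic form $J$ with $m$ and $W$ replaced by $0$. Since $j(q)=-\frac b2yP_b^2$ and $\Pi(q)=0$, we have $J_0(\mathcal Tq)=\Phi(b)$.

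By (12), $m$ and $W$ are $O(e^{-c/\beta})$ on $B_{R/2}$. Outside this ball, $\mathcal Tq$ and its gradient are exponentially small. So the bilinear forms of $J$ and $J_0$ differ by $O(e^{-c/\beta})$ when one argument is $\mathcal Tq$ and the other is bounded in $H^1$.

The upper bound now follows from (4), because

$$|J(\mathcal Tv)-J(\mathcal Tq)|\lesssim\|\mathcal T\varepsilon\|_{H^1(B_{8R})}\lesssim R^3N^{1/2}.$$

For the lower bound, the bilinear form of $J_0$ at $q,\varepsilon$ equals $(q,\varepsilon)-K^{-1}(\varepsilon,i\Lambda q)=(q,\varepsilon)$. Hence (8) gives

$$J(v)=\Phi(b)+\|\nabla\varepsilon\|^2+J(\varepsilon)-G(\varepsilon)+o(N)+O(e^{-c/\beta}).$$

Let $I=\|\nabla\varepsilon\|^2+\int_{B_{R/2}}|\varepsilon|^2$, so that $I\ge N$. By (15) and the smallness of $m$ on $B_{R/2}$,

$$\|\nabla\varepsilon\|^2+J(\varepsilon)\ge(1-1/A)I.$$

Applying the second bound of (5) to $\chi(4r/R)\varepsilon$, and using (8), gives

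$$G(\varepsilon)\le(1-c_0+o(1))I+O(e^{-c/\beta}).$$

Since $1/A\le c_0/4$, the lower bound follows. ∎

## 6. One step of the dynamics

Fix a sufficiently small $b_0=b_0(d)>0$. Call $u\in H^1$ *prepared* if it has a decomposition (6)–(7) with

$$0<b<b_0,\qquad N<b^{24},\qquad\nu<e^{-1/b^2},\qquad\|u\|^2<\|Q\|^2+b_0.$$

For each $a\ge0$, the prepared functions form an open subset of $H^1$.

**Proposition 5.** *Suppose that the solution is prepared at rescaled time $s_0$, with $b(s_0)=\beta$. Then it exists up to a time $s_*$ at which it is prepared again, and*

$$b(s_*)=\beta-\beta^7,\qquad e^{c/\beta}\le s_*-s_0\le e^{C/\beta}.$$

*Moreover, $-\lambda_s/\lambda=\beta+O(\beta^3)$ on $[s_0,s_*]$.*

*Proof.* Let $[s_0,s_*)$ be the maximal interval on which (6)–(7) hold and

$$|b-\beta|<\beta^7,\qquad N<\beta^7,\qquad\nu<e^{-1/\beta^2}.\tag{20}$$

The mass is nonincreasing and $\|Q_b\|\ge\|Q\|$, so

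$$\|\varepsilon\|^2=\|u\|^2-\|Q_b\|^2-2(Q_b,\varepsilon)\le b_0+CN^{1/2}.$$

Thus $b+\|\varepsilon\|_{H^1}<\eta/2$ on this interval. By (9),

$$-\lambda_s/\lambda=\beta+O(\beta^3),\qquad|z_s|\le-\lambda_s.\tag{21}$$

*The damping.* We have $E(v)=\lambda^2E(u)$ and $\Pi(v)=\lambda\Pi(u)$, and $v$ is bounded in $H^1$. Also $a\lambda^2\le\nu^2$. So (F1) gives, almost everywhere,

$$\nu_s\le\frac{\lambda_s}\lambda\,\nu+Ca\lambda^2\le-\frac\beta2\,\nu.\tag{22}$$

*An exactly self-similar frame.* Fix $s_1\in(s_0,s_*)$, and let $t_0,t_1$ be the original times corresponding to $s_0,s_1$. For $t_0\le t\le t_1$ put

$$\ell(t)^2=\lambda(t_1)^2+2\beta(t_1-t),\qquad\frac{d\tau}{dt}=\frac1{\ell^2},\qquad V(\tau,y)=\ell^{d/2}u\big(t,z(t_1)+\ell y\big).$$

Then $V$ solves (16) with $\alpha=a\ell^2$.

Since $(\lambda^2)_t=2\lambda_s/\lambda$, integrating (21) backward from $t_1$ gives

$$\ell/\lambda=1+O(\beta^2),\qquad|z(t_1)-z(t)|\le\lambda(t).$$

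So at each time $V=\mathcal Tv$ for some $\mathcal T$, and at time $t_1$ we have $V=e^{i\gamma}v$. Also $d\tau\asymp ds$ and $\alpha+|E(V)|\lesssim e^{-1/\beta^2}$.

Lemma 3 therefore gives $dJ(V)/ds\le-e^{-C/\beta}$, after increasing $C$. Integrate this, using the upper bound of Lemma 4 at $s_0$ and the lower bound at $s_1$. Since $N(s_0)<\beta^{24}$, we get

$$\Phi(b(s_1))+cN(s_1)+e^{-C/\beta}(s_1-s_0)\le\Phi(\beta)+C\beta^9.$$

By (19) and (20), for every $s_1<s_*$,

$$b(s_1)\le\beta+C\beta^8,\qquad N(s_1)\le C\beta^8,\qquad s_1-s_0\le e^{C/\beta}.\tag{23}$$

*The exit time.* In particular $s_*<\infty$. By (9), the parameters have limits at $s_*$, and $\lambda$ stays bounded below. So the solution and its decomposition extend past $s_*$.

One of the inequalities (20) must then become an equality at $s_*$. By (22) and (23), the only possibility is $b(s_*)=\beta-\beta^7$.

This value is reached for the first time at $s_*$, so $b_s(s_*)\le0$. The virial inequality (10) gives

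$$N(s_*)\lesssim e^{-c/\beta},$$

and hence $N(s_*)<b(s_*)^{24}$.

Inequality (10) also gives $b_s\ge-Ce^{-c/\beta}$ on the whole interval. Since $b$ drops by $\beta^7$, we get $s_*-s_0\ge e^{c/\beta}$, after decreasing $c$. Finally, (22) gives

$$\nu(s_*)\le\exp\big(-\tfrac\beta2e^{c/\beta}\big)<e^{-1/b(s_*)^2}.$$

Thus the solution is prepared at $s_*$. ∎

## 7. Proof of part 2

**Prepared data obey the log-log law.** Iterate Proposition 5 from $s_0=0$. We obtain times $s_n\to\infty$ and values $\beta_n=b(s_n)$ with

$$\beta_{n+1}=\beta_n-\beta_n^7,\qquad e^{c/\beta_n}\le s_{n+1}-s_n\le e^{C/\beta_n}.$$

The sequence $\beta_n$ decreases to $0$, and $(n+1)\beta_n^7\le\sum_{k\le n}\beta_k^7\le1$. So for $n\ge1$ and $s\in[s_n,s_{n+1}]$,

$$e^{c/\beta_{n-1}}\le s\le\beta_n^{-7}e^{C/\beta_n}.$$

Hence $\beta_n\asymp1/\log s$. For large $s$ it follows that

$$-\frac{\lambda_s}\lambda\asymp\frac1{\log s},\qquad-\log\lambda\asymp\frac s{\log s},\qquad\log|\log\lambda|\asymp\log s.$$

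Therefore $T=\int_0^\infty\lambda^2\,ds$ is finite, and $\|\nabla u(t)\|\asymp1/\lambda\to\infty$ as $t\to T$. Moreover,

$$-\frac d{dt}\big(\lambda^2\log|\log\lambda|\big)=-\frac{\lambda_s}\lambda\Big(2\log|\log\lambda|-\frac1{|\log\lambda|}\Big)\asymp1.$$

Integrating from $t$ to $T$ gives $\lambda^2\log|\log\lambda|\asymp T-t$. This implies $\log|\log\lambda|\asymp\log|\log(T-t)|$, and (2) follows.

**Prepared data of every slightly supercritical mass exist.** For small $b>0$, let $k_b>0$ be the unique number with $E(k_bQ_b)=0$. It is continuous in $b$, and $k_b=1+O(e^{-c/b})$ by Lemma 1. The function $k_bQ_b$ has zero energy and zero momentum, and

$$\|k_bQ_b\|^2=\|Q\|^2+\tfrac14\|yQ\|^2b^2+O(b^4).$$

The function $Q_b$ has modulation parameters $(1,0,0,b)$ and remainder $0$. By Lipschitz dependence, the parameters of $k_bQ_b$ differ from these by $O(e^{-c/b})$, and its remainder is $O(e^{-c/b})$ in $H^1$.

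Consider

$$u_0(x)=\lambda_0^{-d/2}k_bQ_b(x/\lambda_0).$$

Rescaling changes neither the mass nor the remainder, and here $\nu\le2\sqrt a\,\lambda_0$. So there is $b_1=b_1(d)>0$ such that $u_0$ is prepared whenever $0<b\le b_1$ and $\lambda_0$ is small enough in terms of $a$ and $b$.

Set $\delta_0=\|k_{b_1}Q_{b_1}\|-\|Q\|>0$, which does not depend on $a$. By the intermediate value theorem, each $\delta\in(0,\delta_0)$ equals $\|u_0\|-\|Q\|$ for some $b\in(0,b_1)$. Since the prepared data form an open set, part 2 is proved. ∎
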